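\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,bm}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Spectral Flow, the Magnus Force, and the Landau Velocity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive from the time-dependent Bogoliubov-de Gennes equation the force on a
vortex moving through a clean $s$-wave superconductor, to leading order in
$\Delta_0/E_F$ and without expanding in the velocity $v$. The Magnus law is
exact up to the Landau velocity. Beyond it the spectral flow does cancel part
of the Magnus force, leaving a remainder that decays as $v^{-1/2}$, and it
produces a drag that saturates. Both are found in closed form. They are the
same for all cores whose levels cross zero energy in one direction, and no
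other core has a smaller drag.
\end{abstract}

\newpage

A straight vortex that moves slowly, with velocity ${\bf v}$, through a clean
superconductor at zero temperature is pushed sideways. For one conducting
layer, and with $\hbar=1$, the Berry phase \cite{at} and the total force
\cite{tan} calculations give
\be
 {\bf F}_M=q\,\pi n_e\,\hat{\bf z}\times{\bf v}\;, \label{magnus}
\ee
where $q$ is the winding number and $n_e=k_F^2/2\pi$ the electron density.
Volovik \cite{volovik} showed that the motion also drives a spectral flow of
the core levels \cite{cdgm}, which carries momentum at an equal and opposite
rate. Ao \cite{ao} identified this momentum flow with the phase slippage of
Josephson and Anderson \cite{ja}. He concluded, to first order in $v$, that it
is the reaction to ${\bf F}_M$ and cannot cancel it. Kinetic theory has since
given the linear response for any relaxation time \cite{stone,kopnin,sonin}.
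For an isolated $s$-wave vortex without collisions it yields no friction, and
a transverse force ${\bf F}_M\tanh(\Delta_0/2T)$, with $\Delta_0$ the bulk gap.
Stone \cite{stone} explained that the levels then only perform Bloch
oscillations, and he noted that they cannot cross the whole gap below the
Landau velocity $v_L=\Delta_0/k_F$. Dissipation in clean systems is known for
gaps with nodes \cite{kv} and for accelerated vortices \cite{silaev}, and a
strong superflow can expel a Majorana mode from a core \cite{lemut}. To our
knowledge the force beyond $v_L$ has not been found.

In this letter we find the force for every value of $v/v_L$. Take $q>0$ and
${\bf v}=v\hat{\bf x}$. At $T=0$ we show that
\be
 {\bf F}={\bf F}_M\qquad (v\le v_L) \label{below}
\ee
for every core, and that
\be
 {\bf F}=\frac{\gamma-\sin\gamma\cos\gamma}{\pi}\,{\bf F}_M
 -\frac{2q}{\pi}\,k_F\Delta_0\Big(1-\frac{v_L}{v}\Big)\hat{\bf x}\;,
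 \qquad \sin^2\frac{\gamma}{2}=\frac{v_L}{v}\qquad (v>v_L) \label{above}
\ee
with $0<\gamma<\pi$, for every core that is regular in a sense defined below.
The usual singly quantized vortex is regular. For any other core the drag is at
least that of Eq.~(\ref{above}). At temperature $T$ these statements hold with
the right-hand sides multiplied by $\tanh(\Delta_0/2T)$. The derivation assumes
no kinetic equation, no adiabatic following of the levels, and no boundary
condition at the gap edge.

We first state the problem precisely. In the units $v_F=\Delta_0=1$ the small
parameter is $\eta=1/k_F=\Delta_0/2E_F$, and $v=\eta u$ with $u=v/v_L$. With the
charge absorbed in ${\bf A}$, the Bogoliubov-de Gennes Hamiltonian is
\be
 H=\sigma_z\xi+V\;,\quad \xi=\frac{\eta^2\bm\Pi^2-1}{2\eta}+U\;,\quad
 \bm\Pi={\bf p}-\sigma_z{\bf A}\;,\quad
 V=\begin{pmatrix}0&\Delta\\ \Delta^*&0\end{pmatrix}.
\ee
It accounts for both spins. The pair potential $\Delta({\bf r})$, the vector
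potential ${\bf A}({\bf r})$ and the trapping potential $U({\bf r})$ are
independent of $\eta$, smooth, and bounded with all their derivatives. The
vortex is screened beyond some radius $R$, which may be arbitrarily large:
\be
 |\Delta|=1\;,\qquad(\nabla-2i{\bf A})\Delta=0\;,\qquad U=0\qquad (r\ge R)\;.
 \label{screen}
\ee
There the phase of $\Delta$ winds $q$ times. Inside the disc the three fields
are arbitrary. They need no symmetry and may depend on $u$ and $T$.

From $t=0$ on the fields move rigidly. They are accompanied by the scalar
potential ${\bf v}\cdot{\bf A}$, that is, by the electric field
$-{\bf v}\times{\bf B}$ of the Josephson-Anderson relation. In coordinates
attached to the vortex the one-body density matrix is
\be
 \rho(t)=e^{-itK}\rho_0\,e^{itK}\;,\qquad K=H-\eta u\,\Pi_x\;,
\ee
where $\rho_0=f(H)$ and $f$ is the Fermi function. The force of the vortex on
the electrons is the operator
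\be
 \hat{\bf F}=i[H,\bm\Pi]=-\sigma_z\nabla U
 -\begin{pmatrix}0&(\nabla-2i{\bf A})\Delta\\ {\rm c.c.}&0\end{pmatrix}
 +\frac{\eta}{2}\{\bm\Pi\times\hat{\bf z},B\}\;, \label{fop}
\ee
which vanishes outside the disc. The electric field pulls oppositely on the
electrons and on the ions. Its action on the induced charge would add a term of
relative order $\eta$, which does not affect the result. The force on the
vortex is the reaction to $\hat{\bf F}$, measured from its value at rest and
averaged over time:
\be
 {\bf F}=-\Tr\big[G(H)\hat{\bf F}G(H)\,(\bar\rho-\rho_0)\big]\;,\qquad
 \bar\rho=\frac{\eta}{\tau}\int_0^{\tau/\eta}\rho(t)\,dt\;. \label{force}
\ee
The energy cutoff $G$ is any real smooth function of compact support that
equals one on $[-1,1]$. It drops out of the result. Equations (\ref{below}) and
(\ref{above}) mean that
\be
 \lim_{\tau\to\infty}\,\limsup_{\eta\to0}\;
 \eta\,\big|{\bf F}-(\mbox{right-hand side})\big|=0 \label{limit}
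\ee
at fixed $u>0$, and the bound on the drag is meant in the same limit. The level
spacing in the core is of order $\eta$. The average therefore extends over
times long enough to resolve the discrete levels.

We begin with the levels on a single trajectory. Label a straight line by
$z=(\theta,b)$ and write its points as ${\bf r}=s{\bf e}+b{\bf n}$, with
${\bf e}=(\cos\theta,\sin\theta)$ and ${\bf n}=(-\sin\theta,\cos\theta)$. Put
$\xi_0=(\eta^2p^2-1)/2\eta$ and $\kappa=-i\partial_s$. The substitutions
$\xi_0\to\kappa$ and $\eta{\bf p}\to{\bf e}$, followed by $\eta\to0$, turn
$\hat{\bf F}$ into a matrix function $\hat{\bf F}(z)$ on the line, and $H$ into
the Andreev Hamiltonian
\be
 H(z)=\sigma_z(\kappa+U)-{\bf e}\cdot{\bf A}+V\;.
\ee
By Eq.~(\ref{screen}) its spectrum is purely continuous for
$|\varepsilon|\ge1$. For $|\varepsilon|<1$ only one solution decays as
$s\to-\infty$, so the levels $\varepsilon_j(z)$ in the gap are simple and smooth
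in $z$. They exist only for $|b|<R$. Direct calculation gives
\[
 {\bf e}\cdot\hat{\bf F}(z)=i[H(z),\kappa-\sigma_z{\bf e}\cdot{\bf A}]\;,\qquad
 {\bf n}\cdot\hat{\bf F}(z)=-\partial_bH(z)-i[H(z),\sigma_z{\bf n}\cdot{\bf A}]\;,
\]
and hence
\be
 \langle j|\hat{\bf F}(z)|j\rangle=-{\bf n}\,\partial_b\varepsilon_j\;. \label{hf}
\ee

We also need Volovik's index formula \cite{volovik}. For each $\theta$ and
almost every $\varepsilon$ in the gap,
\be
 \sum_{(j,b):\;\varepsilon_j(\theta,b)=\varepsilon}\sgn\partial_b\varepsilon_j=q\;.
 \label{index}
\ee
To verify it here, note that the solution decaying at $-\infty$ carries no
current, so the ratio of its components is a phase $e^{i\alpha}$. As in
Ref.~\cite{bardeen},
\be
 \partial_s\alpha=2\big[\varepsilon+{\bf e}\cdot{\bf A}
 -{\rm Re}(\Delta e^{-i\alpha})\big]\;. \label{phase}
\ee
On the three sides $s=-R$ and $b=\pm R$ of the square around the disc we have
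$\alpha-\arg\Delta=-\arccos\varepsilon$. A level occurs when
$\beta=(\alpha-\arg\Delta)_{s=R}-\arccos\varepsilon$ is a multiple of $2\pi$.
Since $\alpha$ is continuous on the square, $\beta$ changes by $-2\pi q$ as $b$
runs from $-R$ to $R$. Equation (\ref{phase}) gives
$\partial_\varepsilon\beta>0$, and
$\partial_b\varepsilon_j=-\partial_b\beta/\partial_\varepsilon\beta$ then gives
Eq.~(\ref{index}).

We call the core {\it regular} if $\partial_b\varepsilon_j>0$ whenever
$\varepsilon_j=0$. By compactness this then holds for all $|\varepsilon_j|$
below some positive number, and it survives small deformations of the fields.
Every vortex with $\Delta=d(r)e^{i\phi}$ and
${\bf A}=\frac12a(r)\nabla\phi$, where $d\ge0$ and $0\le a\le1$, is regular.
Indeed, for $\varepsilon=0$ and $b\ne0$ the angle $\delta=\alpha-\phi+\pi/2$
starts from zero and obeys
$\partial_s\delta=-(1-a)\partial_s\phi-2d\sin\delta$. The last term cannot
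increase $|\delta|$ while $|\delta|\le\pi$. Thus
$|\delta|\le\int_{-R}^R|\partial_s\phi|\,ds<\pi$, whereas a level requires
$\delta=\pi$ modulo $2\pi$. At $b=0$ there is a zero mode, with $\sigma_y=-1$
for $\theta=0$, and its slope is $\langle d/|s|+a/2s^2\rangle>0$.

Next we relate traces in the plane to traces on the lines. Below
$\|\cdot\|_1$ and $\|\cdot\|_2$ are the trace and Hilbert-Schmidt norms, and $C$
denotes constants independent of $\eta\le1$ and of $\tau$. Call an operator
$D=m_0({\bf r})+{\bf m}({\bf r})\cdot\eta{\bf p}$ {\it local} if its matrix
coefficients are smooth, of fixed compact support, and polynomial in $\eta$.
The components of $\hat{\bf F}$ are local. From $\eta^2p^2=1+2\eta\xi_0$ and
$d^2p=d\xi_0\,d\theta/\eta$ we get, for any function $c$,
\be
 \eta\,\|D\,c(\xi_0)\|_2^2\le C\int(1+|x|)\,|c(x)|^2dx\;. \label{hs}
\ee
Both $H$ and $K$ differ from $\sigma_z\xi_0$ by terms of first order in
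$\eta{\bf p}$, and the commutator of $\xi_0$ with a smooth function is again of
that order. So $H^2-\xi_0^2$ and $K^2-\xi_0^2$ are uniformly bounded relative
to $(1+|\xi_0|)^{3/2}$. It follows that the norms $\|(1+\xi_0^2)\psi\|$,
$\|(1+H^2)\psi\|$ and $\|(1+K^2)\psi\|$ are equivalent, uniformly in $\eta$.

A spinor $\psi(s)$ on the line $z$ is mapped isometrically to a narrow beam by
\be
 (J_z\psi)({\bf r})=e^{is/\eta}\,\omega({\bf n}\cdot{\bf r}-b)\,\psi(s)\;,\qquad
 s={\bf e}\cdot{\bf r}\;.
\ee
Here $\omega(x)=\eta^{-1/6}\omega_1(\eta^{-1/3}x)$, and $\omega_1$ is normalized
and has a smooth Fourier transform of compact support. If $0\le c\le1$ has
compact support, then
\be
 S=\int\frac{d\theta\,db}{2\pi\eta}\,J_z\,c(\kappa)^2J_z^\dagger\le1+O(\eta)\;.
 \label{frame}
\ee
To see this, integrate over $b$. Then $S$ becomes multiplication in momentum
space by $\eta^{-1}\!\int d\theta\,|\hat\omega({\bf n}\cdot{\bf p})|^2
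c({\bf e}\cdot{\bf p}-1/\eta)^2$, with $\int|\hat\omega|^2=1$. On the support of
the integrand ${\bf n}\cdot{\bf p}$ is monotonic in $\theta$, with slope of size
${\bf e}\cdot{\bf p}=1/\eta+O(1)$.

We say that a uniformly bounded operator $X$ has the {\it symbol} $X(z)$ if
$[XJ_z-J_zX(z)]\psi\to0$ as $\eta\to0$ for all $z$ and $\psi$, and the same holds
for the adjoints. Symbols multiply. For smooth $\psi$ of compact support,
differentiation shows that $[HJ_z-J_zH(z)]\psi=O(\eta^{1/3})$. The same is true
of $K$, $\xi_0$ and $\eta\Pi_y$, with $H(z)$ replaced by $H(z)-u\cos\theta$,
$\kappa$ and $\sin\theta$. Such $\psi$ form a core for these operators on the
line. Hence the resolvents, and with them all bounded continuous functions of
the four operators, have the corresponding symbols.

Call $X$ {\it admissible} if it has a symbol and $\|(1+\xi_0^2)X\|\le C$.
Continuous functions of $H$ or $K$ with compact support are admissible. Let
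$Z=Y^\dagger DX$, with $X,Y$ admissible and $D$ local. We claim that
\be
 \eta\|Z\|_1\le C\;,\qquad
 \eta\Tr[\rho Z]-\int\frac{d\theta\,db}{2\pi}
 \tr\big[J_z^\dagger\rho J_z\,Z(z)\big]\to0 \label{trace}
\ee
for any operators $\rho$ with $\|\rho\|\le1$, where
$Z(z)=Y(z)^\dagger D(z)X(z)$.

For the proof write $D=mD$, with $m({\bf r})$ smooth and of compact support.
The bound follows from $\|Z\|_1\le\|mY\|_2\|DX\|_2$ and Eq.~(\ref{hs}). Now
replace $X$ and $Y$ by $c(\xi_0)X$ and $c(\xi_0)Y$, where $c$ is a smooth cutoff
equal to one on a long interval. By Eq.~(\ref{hs}) this changes $\eta Z$
arbitrarily little in trace norm, uniformly in $\eta$. The same holds for
$Z(z)$, because $\|(1+\kappa^2)X(z)\|\le C$ and $D(z)=0$ for large $|b|$. It
remains to treat $Y^\dagger c\,m\,MX$ with $M=Dc(\xi_0)$. The symbol $M(z)$ is
of trace class, uniformly in $z$. Put
\[
 M'=\int\frac{d\theta\,db}{2\pi\eta}J_zM(z)J_z^\dagger\;,\qquad
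 I=\int\frac{d\theta\,db}{2\pi}\|M(z)\|_2^2\;.
\]
Evaluation in polar momentum coordinates gives $\eta\|M\|_2^2\to I$. Dominated
convergence gives $\eta\Tr M^\dagger M'\to I$. The Schwarz inequality and
Eq.~(\ref{frame}), used with a cutoff that equals one on the support of $c$,
give $\eta\|M'\|_2^2\le(I\,\|S\|\,\eta\|M'\|_2^2)^{1/2}$. Together these imply
$\eta\|M-M'\|_2^2\to0$. Since $\eta\|c\,m\|_2^2\le C$, we may replace $M$ by $M'$
in $\eta\Tr[\rho Z]$. The result is
$\int d\theta\,db\,\tr[J_z^\dagger X\rho Y^\dagger c\,mJ_zM(z)]/2\pi$, and
Eq.~(\ref{trace}) follows by dominated convergence.

Two further bounds control the number of excitations. From now on $\varphi$,
$\chi$ and $g$ are real smooth functions of compact support. The first bound is
\be
 \|\varphi(H)\|_2^2\le C/\eta\qquad\mbox{if $\varphi$ is supported in }(-1,1)\;.
 \label{pauli}
\ee
We have $H^2=1+\xi^2+D$, where $D=|\Delta|^2-1+\sigma_z[\xi,V]$ is local by
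Eq.~(\ref{screen}). Each unit vector in the spectral subspace $H^2\le1-\delta$
therefore obeys $\langle G(H)DG(H)\rangle\le-\delta$. By Eq.~(\ref{trace}) this
subspace has dimension at most $C/\eta\delta$, which proves Eq.~(\ref{pauli}).

For the second bound write $\varphi(x)=\int\hat\varphi(\zeta)e^{i\zeta x}d\zeta$,
so that
\be
 i[K,\varphi(O)]=\int d\zeta\;i\zeta\hat\varphi(\zeta)\int_0^1d\lambda\;
 e^{i\lambda\zeta O}\,i[K,O]\,e^{i(1-\lambda)\zeta O}\;. \label{duhamel}
\ee
We use this for $O=H$ and $O=\eta\Pi_y$. In both cases the commutator is $\eta$
times a local operator:
\be
 i[K,H]=\eta u\hat F_x\;,\qquad
 i[K,\eta\Pi_y]=\eta(\hat F_y+\eta uB\sigma_z)\;. \label{comm}
\ee
Multiplication on the left by $e^{i\zeta O}$ preserves admissibility, with a
bound polynomial in $\zeta$. For $H$ this follows from the equivalence of the
norms. For $\eta\Pi_y$ the exponential is a translation times a smooth phase
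factor. Now take $\varphi_1$ of the same kind as $\varphi$, with
$\varphi=\varphi\varphi_1$, and write
$[K,\varphi]=[K,\varphi]\varphi_1+\varphi[K,\varphi_1]$. Equations (\ref{hs})
and (\ref{duhamel}) give $\|[K,\varphi(H)]\|_2\le C\eta^{1/2}$. Consequently
\be
 \|[\varphi(H),e^{-itK}]\|_2\le C|t|\,\eta^{1/2}\;,\qquad
 \|[\varphi(H),g(K)]\|_2\le C\eta^{1/2}\;. \label{slow}
\ee

We can now take the limit. Since
$f(H)=\int d\mu\,[-f'(\mu)]\,\Theta(\mu-H)$ and ${\bf F}$ is linear in $\rho_0$,
it is enough to study $\rho_0=\Theta(\mu-H)$ with $\mu\ne\pm1$. Zero temperature
is $\mu=0$. As in the theory of semiclassical measures \cite{measures}, every
sequence $\eta\to0$ has a subsequence on which $J_z^\dagger\bar\rho J_z$
converges weakly, that is, when integrated against trace class operators with
integrable norm. Call the limit $\rho(z)$. It lies between $0$ and $1$. It
commutes with $H(z)$, because $\|[K,\bar\rho]\|\le\eta/\tau$.

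The continuum keeps its initial occupation. Let $Q$ stand for $\rho_0$
(particles) or $1-\rho_0$ (holes), and let $Q(z)$ be $\rho(z)$ or $1-\rho(z)$
accordingly. Suppose that $\varphi$ is supported above $\mu$ in the first case
and below $\mu$ in the second, so that $\varphi(H)Q=0$. Equation (\ref{slow})
gives $\|\varphi(H)e^{-itK}Q\|_2^2\le C\tau^2/\eta$ for $t\le\tau/\eta$. By
Eq.~(\ref{frame}) and the lower semicontinuity of the trace,
\[
 \int d\theta\,db\;\tr\big[\varphi(H(z))\,Q(z)\,\varphi(H(z))\big]\le C\tau^2\;.
\]
For almost every $z$ the operator in brackets is thus compact and commutes with
$H(z)$. Its eigenspaces with nonzero eigenvalue have finite dimension, so they
are spanned by eigenvectors of $H(z)$. It therefore vanishes on the continuum.
Hence $\rho(z)$ equals $\Theta(\mu-H(z))$ on the continuum, and is diagonal on
the bound levels, with occupations $0\le\nu_j(z)\le1$. These properties persist
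in a further weak limit along any sequence $\tau\to\infty$, which we now take.

In Eq.~(\ref{force}) the continuum cancels against that of $\rho_0$. A level
$\varepsilon$ has the energy $E=\varepsilon-u\cos\theta$ in the frame of the
vortex. On the region $\Omega=\{(\theta,E):|E+u\cos\theta|<1\}$ define the
signed number of occupied levels
\be
 N(\theta,E)=\sum_{(j,b):\;\varepsilon_j(\theta,b)=E+u\cos\theta}
 \nu_j\,\sgn\partial_b\varepsilon_j\;.
\ee
It is integrable, since $\sum_j|\partial_b\varepsilon_j|$ is bounded by the trace
norm of the symbol of $G\hat{\bf F}G$. Use Eqs.~(\ref{trace}) and (\ref{hf}),
and change variable from $b$ to $E$. This gives
\be
 \eta{\bf F}\to\frac{1}{2\pi}\int_\Omega d\theta\,dE\;{\bf n}(\theta)\,N(\theta,E)\;.
 \label{fn}
\ee
The initial occupation has dropped out. By Eq.~(\ref{index}) it contributes a
constant times $\oint{\bf n}\,d\theta=0$.

It remains to find $N$, and we do so by counting. Let
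\be
 W=\chi(\eta\Pi_y)\,\varphi(H)\,g(K)\;,\qquad
 {\cal N}(t)=\|We^{-itK}Q\|_2^2\ge0\;.
\ee
This is the number of particles or holes, anywhere in the plane, in the window
$w(\theta,E)=\chi(\sin\theta)\,\varphi(E+u\cos\theta)\,g(E)$. We use two kinds
of window. In the first kind $\varphi$ is supported inside the gap, and
${\cal N}(t)\le C/\eta$ at all times by Eq.~(\ref{pauli}). In the second kind
$\varphi$ is supported on the side of $\mu$ where $\varphi(H)Q=0$, and
${\cal N}(0)\le C\eta$ by Eq.~(\ref{slow}). In both cases the mean rate of
growth is exactly
\be
 \frac{\eta}{\tau}\big[{\cal N}(\tau/\eta)-{\cal N}(0)\big]
 =2\,{\rm Re}\Tr\big[\bar Q\,W^\dagger\,i[K,W]\big]\;, \label{rate}
\ee
where $\bar Q$ is $\bar\rho$ or $1-\bar\rho$.

By Eqs.~(\ref{duhamel}) and (\ref{comm}), $W^\dagger i[K,W]$ is $\eta$ times an
absolutely convergent integral of operators $Y^\dagger DX$. So
Eq.~(\ref{trace}) applies. The continuum does not contribute, because
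$Q(z)\varphi(H(z))$ vanishes on it. By Eq.~(\ref{hf}) the commutators with
$\chi$ and $\varphi$, divided by $\eta$, have in the level $j$ the expectations
$-\chi'\cos\theta\,\partial_b\varepsilon_j$ and
$\varphi'u\sin\theta\,\partial_b\varepsilon_j$. Each is
$-\partial_b\varepsilon_j$ times the derivative with respect to $\theta$ at fixed
$E$. The limit of Eq.~(\ref{rate}) is therefore
\be
 -\frac{1}{2\pi}\int_\Omega d\theta\,dE\;N_Q\,\partial_\theta(w^2)\quad
 \begin{cases}=0&\mbox{for the first kind,}\\ \ge0&\mbox{for the second kind.}\end{cases}
 \label{count}
\ee
Here $N_Q=N$ for particles and, by Eq.~(\ref{index}), $N_Q=q-N$ for holes. Thus
$N_Q/2\pi$ is the clockwise current along the Fermi circle, per unit energy.

At a given $E$ the region $\Omega$ is either the whole circle or a union of
arcs. Linear combinations of the functions $w^2$ of the first kind approximate
every test function on $\Omega$ together with its first derivatives, because
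$(\sin\theta,\varepsilon,E)$ embeds $\Omega$ in three dimensions. Hence, for
almost every $E$, $N$ is constant along each arc or circle. Next take a small
window of the second kind around an end of an arc, where $\varepsilon=\pm1$.
It counts particles if that gap edge lies above $\mu$, and holes if it lies
below. Integration over $\theta$ in Eq.~(\ref{count}) gives
\be
 N_Q\ge0\ \mbox{ from a clockwise end}\;,\qquad
 N_Q\le0\ \mbox{ from a counterclockwise end}\;. \label{ends}
\ee
In words, a gap edge can receive excitations, but it has none to supply.

If $\mu>1$, both edges count holes and $N=q$ on every arc. If $\mu<-1$, then
$N=0$ on every arc. Whole circles give nothing in Eq.~(\ref{fn}), and
$\int_\Omega{\bf n}\,d\theta\,dE=0$, so the force vanishes in both cases.

Now let $|\mu|<1$. For $E>|u-1|$ an arc has both its ends at the upper edge, and
Eq.~(\ref{ends}) gives $N=0$. For $E<-|u-1|$ both ends are at the lower edge,
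and $N=q$. Only the interval $|E|<|u-1|$ is left.

For $u\le1$ this interval consists of whole circles. Their occupation is
immaterial, and we may put $N=q\Theta(-E)$ throughout. Then
$\int N\,dE=q(1+u\cos\theta)$ and $\eta{\bf F}\to\frac12qu\,\hat{\bf y}$. This
is Eq.~(\ref{below}).

For $u>1$ each $E$ in the interval has two arcs, and each arc joins the two
edges of the gap. On the arc in $0<\theta<\pi$ the lower edge is the
counterclockwise end. On the arc in $-\pi<\theta<0$ the upper edge is. Calling
the two constants $N_+$ and $N_-$, we find from Eq.~(\ref{ends})
\be
 N_+\ge q\;,\qquad N_-\le0\;. \label{ineq}
\ee
Both arcs pass through $\varepsilon=0$. Near that point a regular core has
exactly $q$ levels at each energy, all with positive slope, so that
$0\le N\le q$. Therefore $N_+=q$ and $N_-=0$. It follows that
$\int N\,dE=q[1+\varepsilon_*(\theta)]$, where
\be
 \varepsilon_*(\theta)=\min\{1,\;u(1+\cos\theta)-1\}\quad(0<\theta<\pi)\;,\qquad
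 \varepsilon_*(\theta-\pi)=-\varepsilon_*(\theta)\;.
\ee
The minimum equals one for $\theta<\pi-\gamma$, with $\cos\gamma=1-2/u$.
Equation (\ref{fn}) now gives
\begin{align}
 \eta F_x&\to-\frac{q}{\pi}\int_0^\pi\varepsilon_*\sin\theta\,d\theta
 =-\frac{2q}{\pi}\Big(1-\frac1u\Big)\;,\\
 \eta F_y&\to\frac{q}{\pi}\int_0^\pi\varepsilon_*\cos\theta\,d\theta
 =\frac{qu}{\pi}\int_{\pi-\gamma}^\pi\sin^2\theta\,d\theta
 =\frac{qu}{2\pi}(\gamma-\sin\gamma\cos\gamma)\;.
\end{align}
This is Eq.~(\ref{above}). For a general core we note that
$\int n_x\,d\theta=\mp2/u$ on the two arcs. The limit of $\eta F_x$ then has the
extra term $-(\pi u)^{-1}\int(N_+-q-N_-)\,dE$. By Eq.~(\ref{ineq}) this term
cannot be positive, which proves the bound on the drag.

These values do not depend on the subsequences chosen, so Eq.~(\ref{limit})
holds for each $\mu$. By Eq.~(\ref{trace}), $\eta|{\bf F}|$ is bounded uniformly
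in $\mu$, and Fatou's lemma allows the integration over $\mu$. Only $|\mu|<1$
contributes, with the weight $f(-1)-f(1)=\tanh(\Delta_0/2T)$. This completes the
derivation. For $v\to0$ the result agrees with the collisionless limit of the
kinetic theory \cite{kopnin}.

A straight line in a three-dimensional metal is a set of independent layers,
one for each $k_z$, with $k_F$ replaced by $(k_F^2-k_z^2)^{1/2}$. The bound in
Eq.~(\ref{trace}) is uniform in $k_z$, and $G(H)$ vanishes for
$\eta^2k_z^2>1+C\eta$. We may therefore integrate the layer force with
$dk_z/2\pi$. The axisymmetric vortex is regular in every layer. At $T=0$ and
$v>v_L$ its drag per unit length is
\be
 \frac{k_F^2\Delta_0}{\pi^2}\left[\arccos\frac{v_L}{v}
 -\frac{v_L}{v}\sqrt{1-\frac{v_L^2}{v^2}}\,\right]\;.
\ee

We return to the momentum balance of one layer, for a regular core at $T=0$.
By Eq.~(\ref{count}), particles collect at the upper edge of one arc and holes
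at the lower edge of the other, each at the rate $q/2\pi$ per unit of $E$. Both
are quasiparticles of energy $\Delta_0$ and momentum $k_F{\bf e}(\theta)$, with
$0<\theta<\pi-\gamma$. Their total rate is $(2q/\pi)(k_Fv-\Delta_0)$, and
$\Delta_0$ times this rate equals the work done against the drag. Equation
(\ref{above}) can be rewritten as
\be
 -{\bf F}=-{\bf F}_M+\frac{q}{\pi}\,k_F^2\,v\int_0^{\pi-\gamma}
 {\bf e}(\theta)\sin\theta\,d\theta\;. \label{balance}
\ee
The left side is the momentum given up by the vortex per unit time. The first
term on the right is the Josephson-Anderson momentum flow, and the second is
the momentum of the new quasiparticles.

Below $v_L$ the second term is absent. The equality found by Ao \cite{ao} at
first order then holds at finite velocity, wherever the Fermi level of the core
initially lies in the gap. Above $v_L$ the spectral flow is a separate channel
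of momentum, and it opens without any impurity. The fraction of the Magnus
force that it cancels starts as $(16/3\pi)(v/v_L-1)^{3/2}$ and tends to one. For
$v\gg v_L$ the remaining transverse force is
$(8q/3\pi)k_F\Delta_0(v_L/v)^{1/2}$, while the drag tends to
$(2q/\pi)k_F\Delta_0$. The cancellation that Volovik obtained from fast
relaxation is thus also reached through fast motion. Since
$|\varepsilon_*|\le1$, the total force on a regular core never exceeds
$(2q/\pi)k_F\Delta_0$.

The result concerns a screened vortex in a superconductor with an isotropic
gap, moved at a prescribed velocity $v\ll v_F$. We have not solved the gap
equation, and we have not shown that a self-consistent core moves rigidly above
$v_L$. A deformation of the core changes nothing as long as it is steady,
confined to a finite radius, and leaves the core regular. The reason is that
the level energies never had to be computed. The winding number fixes how many
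channels cross the gap, and the positivity of the number of excitations fixes
how they are filled. These two constraints determine the force on both sides of
the Landau velocity.

\end{document}
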